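\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\title{Generalised Tur\'an densities of almost all sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a random simple $k$-graph whose average degree $d$ is a large constant. We show that the normalised minimum $s$-degree needed to force a copy of $F$ is
$$1-\left(\frac{k}{k-s}+o(1)\right)\frac{\log d}{d}$$
for every $1\le s\le k-1$ other than $s=2$. In particular, this gives the codegree density asymptotically for all $k\ge4$. When $s=2$ the formula is false: the distance from $1$ is larger by a constant factor if $k\ge4$, and by a factor of order $\log d$ if $k=3$. The last phenomenon is not special to random hypergraphs. We prove that every simple $3$-graph with Tur\'an density $1-g$ has codegree density at most $1-cg\log(1/g)$, and that every simple $3$-graph with maximum degree $\Delta$ has codegree density at most $1-c(\log\Delta)^2/\Delta$. Both bounds are best possible up to the value of $c$.
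\end{abstract}

\section{Introduction}

Tur\'an's problem asks how dense a $k$-graph can be if it does not contain a given $k$-graph $F$. For graphs, the Erd\H{o}s--Stone theorem expresses the answer in terms of the chromatic number of $F$. For $k\ge3$ there is no comparable theorem, and the problem is open for every complete $k$-graph on more than $k$ vertices. Ma and Zhao \cite{MaZ} recently showed that even Tur\'an's conjectured answer for the complete $3$-graph $K^3_t$ is wrong for all $t\ge5$.

One can also measure density locally. For $1\le s\le k-1$, let $\delta_s(H)$ be the least number of edges of $H$ containing a set of $s$ vertices. The generalised Tur\'an density of $F$ is
$$\pi_s(F)=\lim_{n\to\infty}\ \max\left\{\delta_s(H)\Big/\binom{n-s}{k-s}:\ |V(H)|=n,\ F\not\sub H\right\}.$$
The limit exists (see \cite{MZ,K,LM}), and $\pi_1(F)\ge\cdots\ge\pi_{k-1}(F)$. Here $\pi_1$ is the ordinary Tur\'an density and $\pi_{k-1}$ is the codegree density. Keevash \cite{K} proposed a systematic study of this hierarchy, and raised the question of how its members are related. As a first setting he singled out the \emph{simple} $k$-graphs, in which any two edges share at most one vertex.

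Most subsequent work concerns either particular hypergraphs or the set of possible values. Certain projective geometries have known codegree density \cite{KZ,K,ZG,FC}. Lo and Zhao \cite{LZ} showed that $1-\pi_{k-1}(K^k_t)$ has order $(\log t)/t^{k-1}$, with an undetermined constant. Every number in $[0,1)$ is the codegree density of some family (see \cite{LiZ,GPRS}). For general $F$ one has bounds such as $1-\pi_s(F)\ge1/(ek\Delta)$, which follows from the local lemma when $F$ has maximum degree $\Delta$; Fox, Sankar, Simkin, Zhou and He \cite{FSSZH} gave bounds on $\pi_1$ in terms of degeneracy. None of these results gives the density of a typical hypergraph.

We answer this question asymptotically for sparse simple hypergraphs. Let $F_k(n,d)$ be chosen uniformly at random from the simple $k$-graphs on $[n]$ with $\lfloor dn/k\rfloor$ edges. Throughout, $k$ and $d$ are fixed, and `with high probability' (whp) refers to $n\to\infty$.

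\begin{theo}\label{main}
Suppose $k\ge3$, $1\le s\le k-1$, $s\ne2$ and $\eta>0$. If $d$ is sufficiently large then whp $F=F_k(n,d)$ satisfies
$$1-\pi_s(F)=\left(\frac{k}{k-s}\pm\eta\right)\frac{\log d}{d}.$$
\end{theo}

Thus for $k\ge4$ the codegree density of almost every sparse simple $k$-graph is $1-(k+o(1))(\log d)/d$. The exclusion of $s=2$ is necessary.

\begin{theo}\label{two}
\begin{itemize}
\item[(i)] For every $k\ge4$ there is $\beta>0$ such that, if $\eta>0$ and $d$ is sufficiently large, then whp $F=F_k(n,d)$ satisfies
$$\left(\frac{k}{k-2}+\beta\right)\frac{\log d}{d}\le1-\pi_2(F)\le\left(\frac{k(k-2)}{(k-1)(k-3)}+\eta\right)\frac{\log d}{d}.$$
\item[(ii)] There are $c,C>0$ such that, if $d$ is sufficiently large, then whp $F=F_3(n,d)$ satisfies
$$c\,\frac{(\log d)^2}{d}\le1-\pi_2(F)\le C\,\frac{(\log d)^2}{d}.$$
\end{itemize}
\end{theo}

It follows that, for large $d$, whp every inequality in the hierarchy is strict. The extra logarithm for $3$-graphs comes from a law that holds for all simple $3$-graphs.

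\begin{theo}\label{three}
There is $c>0$ such that the following hold for every simple $3$-graph $F$ with at least one edge.
\begin{itemize}
\item[(i)] If $\pi_1(F)=1-g$ then $\pi_2(F)\le1-cg\log(1/g)$.
\item[(ii)] If $F$ has maximum degree at most $\Delta$ then $\pi_2(F)\le1-c(\log\Delta)^2/\Delta$.
\end{itemize}
Both bounds are best possible up to the value of $c$, as $g\to0$ and $\Delta\to\infty$ respectively.
\end{theo}

For example, every Steiner triple system on $N$ points has codegree density at most $1-\Omega((\log N)^2/N)$. Our results are asymptotic in the degree. They say nothing new about small configurations such as the tetrahedron, and we do not determine the constants in Theorem \ref{two}.

The main task is to show that a random $F$ has a homomorphism to \emph{every} bounded hypergraph of sufficiently large minimum $s$-degree. We use a weighted second moment argument, in the tradition of Achlioptas and Peres \cite{AP} and of work on colouring random graphs and hypergraphs \cite{AN,DFG}. We combine it with the small subgraph conditioning method of Robinson and Wormald \cite{RW}, which has been applied to general constraint satisfaction problems in \cite{CKM}. Such arguments require one to maximise a function of the overlap between two solutions, and this is usually done using the special form of the constraints. Our key step, Lemma \ref{overlap}, is an entropy inequality that does so using only the degree condition. For Theorem \ref{three} we use the counting argument for simple hypergraphs from \cite{KNRS}, and the connection between codegree problems and independent sets exploited in \cite{KMV,LZ}.

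Section 2 contains the constructions, and explains informally why $s=2$ is different. In Section 3 we prove the entropy inequality and Theorem \ref{main}. Section 4 analyses near equality in that inequality to prove Theorem \ref{two}(i). Section 5 treats $3$-graphs, and Section 6 lists some open problems.

\medskip

\nib{Notation.} Logarithms are natural, $[n]=\{1,\dots,n\}$, and $a\pm b$ is a number between $a-b$ and $a+b$. We write $F\to G$ if some map $V(F)\to V(G)$ sends every edge of $F$ to an edge of $G$. We always have a small parameter $\eps$, and we set
$$L=\log(1/\eps),\qquad t=\eps^{-1/(k-1)},\qquad r=d/k.$$
Unless it is clear that $n\to\infty$, the notation $o(1)$ refers to $\eps\to0$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$ unless otherwise stated.

\section{Constructions}

\subsection{The random model and patterns}

It is convenient to work with the \emph{tuple model}, which consists of $m=\lfloor rn\rfloor$ independent uniformly random elements of $[n]^k$. For $\ell\ge1$, an \emph{$\ell$-cycle} consists of distinct vertices $v_1,\dots,v_\ell$, distinct tuples $e_1,\dots,e_\ell$ of the sequence, and two distinct positions in each $e_i$ occupied by $v_i$ and $v_{i+1}$. Indices are taken modulo $\ell$, and cycles are counted up to rotation and reflection. By the method of moments, the numbers $C_\ell$ of $\ell$-cycles converge jointly to independent Poisson variables with means
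$$\lambda_\ell=\frac{(rk(k-1))^\ell}{2\ell}.$$
Conditioning on $C_1=C_2=0$ gives $F_k(n,d)$. This event has probability bounded away from zero, so whatever holds whp in the tuple model also holds whp for $F_k(n,d)$.

A \emph{pattern} is a set $B\sub[T]^k$ that is invariant under permuting coordinates. We call the elements of $[T]$ colours. We say that $B$ is an \emph{$(\alpha,\alpha')$-pattern} if
\begin{itemize}
\item for any values of $s$ coordinates, at most $\alpha T^{k-s}$ tuples of $B$ take those values, and
\item $\mu^k(B)\ge\alpha'$ for every probability measure $\mu$ on $[T]$.
\end{itemize}

\begin{lemma}\label{first}
If there is an $(\alpha,\alpha')$-pattern with $r\alpha'>\log T$ then whp $\pi_s(F_k(n,d))\ge1-\alpha$.
\end{lemma}

\nib{Proof.} Colour a large set as equally as possible with $[T]$, and take as edges the $k$-sets whose colours do not form a tuple of $B$. The normalised minimum $s$-degree tends to a limit that is at least $1-\alpha$. If this $k$-graph contains $F$, then $F$ has a colouring in which no edge receives a tuple of $B$. In the tuple model the expected number of such colourings is at most $T^n(1-\alpha')^m$, which tends to $0$. \qed

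\subsection{A cautionary example}

This subsection is only motivation. Suppose $B$ is a random pattern of density $\eps$. To have $\alpha\approx\eps$ we need $T^{k-s}$ to be somewhat larger than $1/\eps$. If also $\alpha'\approx\eps$, then Lemma \ref{first} applies once $r\eps>L/(k-s)$, which is the formula in Theorem \ref{main}.

However, $\alpha'$ is much smaller than $\eps$. A random pattern has sets of about $tL^{1/(k-1)}$ colours that span no tuple with distinct entries. The uniform measure on such a set gives $B$ measure only about $\eps/L$, even if $B$ contains all constant tuples. To repair this we add tuples with repeated colours. When $s\ge3$ we can arrange that no colour is repeated $s$ times, and then the new tuples have a negligible effect on $s$-degrees. When $s=2$ this is impossible.

\subsection{The patterns}

\begin{lemma}\label{pattern}
Let $\tau=1/(k-s)$ if $s\ne2$, and let $\tau=\frac{k-2}{(k-1)(k-3)}$ if $s=2$ and $k\ge4$. Then there is a $((1+o(1))\eps,(1-o(1))\eps)$-pattern with $\log T=(\tau+o(1))L$.
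\end{lemma}

\nib{Proof.} For $s=1$ take $T=\lceil t\rceil$ and let $B$ consist of the constant tuples.

Now suppose $s\ge2$. Let $j=\lceil k/(s-1)\rceil$ if $s\ge3$, and $j=2$ if $s=2$. Set
$$T=\lceil\eps^{-\tau}L^{5k}\rceil,\qquad p=t^{1-j}L^{4k},\qquad N=\lceil tL\rceil.$$
Let $G_1$ be a random $k$-graph on $[T]$ with edge probability $\eps$, and $G_2$ a random $j$-graph on $[T]$ with edge probability $p$. Since $\log T=O(L)$ and $\eps T^{k-s}\ge L^{5k}$, Chernoff's inequality and a union bound allow us to assume the following.
\begin{itemize}
\item[(a)] Every $s$-set lies in at most $(1+o(1))\eps\binom{T}{k-s}$ edges of $G_1$.
\item[(b)] If $s\ge3$ then every pair lies in at most $2pT^{j-2}+L^2$ edges of $G_2$. If $s=2$ then every vertex lies in at most $2pT+L^2$ edges of $G_2$.
\item[(c)] Every $N$-set spans at least $(1-o(1))\eps\binom Nk$ edges of $G_1$.
\item[(d)] Every set of size $\lceil t/L\rceil$ spans $\Omega(tL^{4k-j})$ edges of $G_2$.
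\end{itemize}
For (c) and (d), note that the expected number of edges is much larger than $\log T$ times the size of the set.

Let $B=B_0\cup B_1\cup B_2$. Here $B_0$ is the set of constant tuples, and $B_1$ is the set of orderings of edges of $G_1$. The set $B_2$ consists of the $k$-tuples whose set of entries is an edge of $G_2$, where for $s\ge3$ we also require that each entry occurs at most $s-1$ times. Every edge of $G_2$ gives at least one and at most $j^k$ tuples of $B_2$.

Fix the values of $s$ coordinates. There is at most one completion in $B_0$, and by (a) there are at most $(1+o(1))\eps T^{k-s}$ in $B_1$. We claim that there are $o(\eps T^{k-s})$ in $B_2$.

If $s=2$ the claim follows from (b), as $\eps T^{k-2}\ge TL^{5k}/t=pTL^k$. If $s\ge3$ then the fixed values must include two distinct colours, so there are $O(pT^{j-2}+L^2)$ completions. Now $(j-1)(s-1)\le k-1$, which gives
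$$\frac{j-2}{k-s}\le\frac{j-1}{k-1}\qquad\mbox{and}\qquad j-2\le\frac{k-s}{s-1}<k-s.$$
The first inequality shows that $pT^{j-2}=O(L^{4k+5k(j-2)})$, and the second shows that $\eps T^{k-s}\ge L^{5k(j-1)}$. This proves the claim.

Finally, let $\mu$ be a probability measure on $[T]$, and let $S=\{x:\mu(x)>1/(tL^2)\}$. There are three cases.

If $|S|\ge t/L$ then (d) gives $\mu^k(B_2)=\Omega(tL^{4k-j}(tL^2)^{-k})\ge\eps$.

If $|S|<t/L$ and $\mu(S)\ge L^{-1/2}$ then convexity gives $\mu^k(B_0)\ge\mu(S)^k|S|^{1-k}\ge\eps$.

Otherwise $\mu(S)<L^{-1/2}$. Let $\mu'$ be $\mu$ conditioned on $[T]\sm S$, and take $N_1=\lceil(1+L^{-1/2})N\rceil$ independent samples from $\mu'$. The expected number of equal pairs is $O(N/L)$, so with probability $1-o(1)$ we see at least $N$ distinct colours. By (c),
$$(\mu')^k(B_1)\binom{N_1}{k}\ge(1-o(1))\eps\binom Nk,$$
and so $\mu^k(B_1)\ge(1-o(1))\eps$. \qed

\medskip

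Apply Lemmas \ref{first} and \ref{pattern} with $\eps=(\tau k+\eta/2)(\log d)/d$, noting that $L=(1+o(1))\log d$. This gives the upper bounds on $1-\pi_s(F)$ in Theorem \ref{main} and Theorem \ref{two}(i). In the remaining case we pay for the problem described in Section 2.2 instead of repairing it.

\begin{lemma}\label{pattern3}
There is a constant $C$ such that, for sufficiently large $d$, whp $F_3(n,d)$ has a subgraph $F'$ of maximum degree at most $2d$ with $\pi_2(F')\ge1-C(\log d)^2/d$.
\end{lemma}

\nib{Proof.} Set $T=\lceil L^2/\eps\rceil$ and $N=\lceil20\sqrt{L/\eps}\rceil$. As above, there is a $3$-graph on $[T]$ in which every pair lies in at most $(1+o(1))\eps T$ edges and every $N$-set spans at least $\frac\eps2\binom N3$ edges. Let $B$ consist of the orderings of its edges and the constant triples.

Consider a probability measure $\mu$ on $[T]$. If $\sum_x\mu(x)^2\ge1/(8N)$ then
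$$\mu^3(B)\ge\sum_x\mu(x)^3\ge\Big(\sum_x\mu(x)^2\Big)^2=\Omega(\eps/L).$$
Otherwise, with probability at least $3/4$, a sample of size $2N$ from $\mu$ contains at least $N$ distinct colours, and so $\mu^3(B)=\Omega(\eps)$. Thus $B$ is a $(2\eps,\alpha')$-pattern with $\alpha'=\Omega(\eps/L)$.

Take $\eps=C(\log d)^2/(2d)$, with $C$ large enough that $r\alpha'\ge16\log T$. By Chernoff's inequality and a union bound, whp every colouring of $[n]$ by $[T]$ gives a triple of $B$ to at least $\alpha'm/2\ge n$ edges. The degrees are asymptotically Poisson with mean $d$, so for large $d$ whp fewer than $n$ edges meet a vertex of degree more than $2d$. Delete these edges to obtain $F'$. Then $F'$ does not lie in the $3$-graphs constructed from $B$ in Lemma \ref{first}. \qed

\section{Homomorphisms from random hypergraphs}

\subsection{Test graphs and weights}

A \emph{test graph} is a $k$-graph $G$ on $[T]$ with $\delta_s(G)\ge(1-\eps)\binom{T-s}{k-s}$. The following standard reduction leaves us with only finitely many targets.

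\begin{lemma}\label{reduce}
Given $k$, $\eps$ and $\eta>0$, the following holds for all sufficiently large $T$. If a $k$-graph $F$ satisfies $F\to G$ for every test graph $G$ on $[T]$, then $\pi_s(F)\le1-(1-\eta)\eps$.
\end{lemma}

\nib{Proof.} Let $H$ be a large $k$-graph with normalised minimum $s$-degree at least $1-(1-\eta)\eps$. Choose $T$ independent random vertices of $H$. By the bounded differences inequality, a given $s$-set of the sample has too small a degree in the sample with probability at most $\exp(-\Omega(\eta^2\eps^2T))$, plus a term that vanishes as $|V(H)|\to\infty$. So at least half of the samples span a test graph, and some test graph $G$ has positive density in $H$. By Erd\H{o}s's theorem \cite{E}, if $H$ is large enough then it contains the blowup of $G$ with $|V(F)|$ vertices in each class. This contains $F$. \qed

\medskip

Fix such a $T$ with $T\ge\eps^{-3}$, and fix a test graph $G$. All estimates in terms of $\eps$ below are uniform in $T$ and $G$. Let $B\sub[T]^k$ be the set of orderings of $k$-sets that are not edges of $G$, and let $R$ be the set of tuples with a repeated entry. For a uniformly random $A=(x_1,\dots,x_k)\in[T]^k$ we have
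\begin{equation}\label{degree}
\mb P(A\in B\mid\mbox{any $s$ or fewer coordinates})\le\eps,\qquad\mb P(A\in R\mid x_i)\le\eps^2.
\end{equation}

We first replace the indicator function of the edges by a perfectly regular weight.

\begin{lemma}\label{weight}
There is a symmetric function $\psi$ on $[T]^k$ that is $0$ on $B\cup R$ and $1+O(\eps)$ elsewhere, such that $\mb E[\psi(A)\mid x_1]=1$.
\end{lemma}

\nib{Proof.} We look for $\psi=(1-1_{B\cup R})(1+\sum_iw(x_i))$. The requirement is
$$w(x)+(k-1)\mb Ew=\mb E\Big[1_{B\cup R}(A)\Big(1+\sum_iw(x_i)\Big)\ \Big|\ x_1=x\Big].$$
The operator $w\mapsto w+(k-1)\mb Ew$ has inverse $f\mapsto f-\frac{k-1}{k}\mb Ef$, which has norm at most $2$ in $\ell_\infty$. By (\ref{degree}), $w$ is therefore to be a fixed point of a map with Lipschitz constant at most $4k\eps$ that sends $0$ to a function of norm at most $4\eps$. So there is a solution with $\|w\|_\infty\le8\eps$. \qed

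\medskip

Write $\phi=\psi-1$. Then $\mb E[\phi\mid x_i]=0$ and $\mb E[|\phi|\mid x_i]=O(\eps)$ for every $i$.

\subsection{The overlap inequality}

A \emph{coupling} is a function $\rho:[T]^2\to[0,\infty)$ in which every row and column has average $1$. We regard $\rho$ as a probability density. Its entropy relative to the uniform distribution is
$$I(\rho)=\mb E[\rho\log\rho]=\mb E[h(\rho)],\qquad\mbox{where }h(z)=z\log z-z+1\ge0.$$
Under $\mb P_\rho$, let $(x_1,x_1'),\dots,(x_k,x_k')$ be independent pairs with density $\rho$. Write $A=(x_i)$ and $A'=(x_i')$. Each of $A$ and $A'$ is uniformly distributed. Define
$$Q(\rho)=\mb E_\rho[\psi(A)\psi(A')]-1=\mb E_\rho[\phi(A)\phi(A')].$$

Call a pair $(x,x')$ \emph{tall} if $\rho(x,x')>L$. Let $Y_i=\log\rho(x_i,x_i')$ if the $i$th pair is tall, and $Y_i=0$ otherwise. Given $0<\eta<1/4$, let $\mc E$ be the event that
$$\sum_{i\in J}Y_i\ge(1-\eta)L\qquad\mbox{for every }J\sub[k]\mbox{ with }|J|=k-s.$$
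The point of the next lemma is that $A$ and $A'$ are unlikely both to lie in $B$ unless $\mc E$ occurs, and that $\mc E$ costs entropy.

\begin{lemma}\label{overlap}
Fix $\eta$. Uniformly over all couplings, writing $I=I(\rho)$, we have
\begin{itemize}
\item[(a)] $\mb E_\rho Y_i\le(1+o(1))I$ and $\mb E_\rho[1_B(A)Y_i]\le(1+o(1))\eps I$,
\item[(b)] $Q(\rho)\le\mb P_\rho(\{A,A'\in B\}\cap\mc E)+o(\eps I/L)$, and
\item[(c)] $Q(\rho)\le(1+2\eta)(k-s)\eps I/L$, if $\eps$ is sufficiently small.
\end{itemize}
\end{lemma}

\nib{Proof.} For $z>L$ we have $h(z)\ge(1-1/\log L)z\log z$, which gives the first part of (a). Given the $i$th pair, the other coordinates of $A$ are independent and uniform, so the second part follows from (\ref{degree}). We also see that $u=\mb P_\rho(\mbox{the first pair is tall})$ satisfies $u=O(I)$.

To prove (b) we split the expectation defining $Q(\rho)$ according to whether any pair is tall.

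\medskip

\emph{No pair is tall.} Let $g=\rho-1$ on pairs that are not tall, and $g=-1$ on tall pairs. Then $|g|\le L$. Also $g^2\le2Lh(\rho)$, as $h''\ge1/L$ on $(0,L]$ and $h\ge1$ on $(L,\infty)$. Thus $\mb Eg^2\le2LI$. The contribution to $Q(\rho)$ is
$$\sum_{J\sub[k]}\mb E\Big[\phi(A)\phi(A')\prod_{i\in J}g(x_i,x_i')\Big],$$
where now all $2k$ variables are independent and uniform. The terms with $|J|\le1$ vanish, as $\mb E[\phi\mid x_i]=0$. If $J$ contains distinct $i$ and $j$, then the product has absolute value at most
$$L^{k-2}\big(g(x_i,x_i')^2+g(x_j,x_j')^2\big)/2.$$
Since $\mb E[|\phi(A)\phi(A')|\mid x_i,x_i']=O(\eps^2)$, the total contribution is $O(\eps^2L^{k-1}I)=o(\eps I/L)$.

\medskip

\emph{Some pair is tall.} We have $|\phi|\le1_B+1_R+O(\eps)$, so
$$|\phi(A)\phi(A')|\le1_B(A)1_B(A')+O\big(1_R(A)+1_R(A')+\eps1_B(A)+\eps1_B(A')+\eps^2\big).$$
By (\ref{degree}), the error term has expectation $O(\eps^2)$ given any one pair. So it contributes $O(\eps^2u)=o(\eps I/L)$.

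It remains to bound the probability that $A,A'\in B$, some pair is tall, and $\mc E$ fails. On this event, let $J$ index the $k-s$ smallest of the $Y_j$. Then $\sum_{j\in J}Y_j<(1-\eta)L$, and the $i$th pair is tall for some $i\notin J$. Fix $J$ and $i$.

The probability that $A\in B$ and the $i$th pair is tall is at most $\eps u$. Now condition on $A$ and on the $s$ coordinates $x_j'$ with $j\notin J$. The conditional density of $(x_j')_{j\in J}$ is $\prod_{j\in J}\rho(x_j,x_j')$. Wherever $\sum_{j\in J}Y_j<(1-\eta)L$, this density is at most $L^k\eps^{\eta-1}$. So by (\ref{degree}), the conditional probability that this inequality holds and $A'\in B$ is at most $L^k\eps^\eta$. Summing over $J$ and $i$ gives $O(L^k\eps^{1+\eta}u)=o(\eps I/L)$. This proves (b).

\medskip

Finally, (a) and Markov's inequality, applied to any one set $J$, give
$$\mb P_\rho(\{A\in B\}\cap\mc E)\le(1+o(1))\frac{(k-s)\eps I}{(1-\eta)L}.$$
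So (c) follows from (b). \qed

\subsection{Conditioning on short cycles}

We use the following form of the small subgraph conditioning method, which is a special case of Theorem 1 of Janson \cite{J}.

\begin{theo}\label{janson}
Suppose $\lambda_\ell>0$ for $\ell\ge1$, that $\xi_1=-1$ and $\xi_\ell>-1$ for $\ell\ge2$, and that $\sum_\ell\lambda_\ell\xi_\ell^2<\infty$. For each $n$, let $C_1,C_2,\dots$ be non-negative integer random variables, and let $Z\ge0$ be a random variable on the same space with $\mb EZ>0$. Suppose that, as $n\to\infty$,
\begin{itemize}
\item[(i)] the $C_\ell$ converge jointly to independent Poisson variables with means $\lambda_\ell$,
\item[(ii)] under the measure with density $Z/\mb EZ$, they converge jointly to independent Poisson variables with means $\lambda_\ell(1+\xi_\ell)$, and
\item[(iii)] $\mb EZ^2/(\mb EZ)^2\to\exp\big(\sum_\ell\lambda_\ell\xi_\ell^2\big)$.
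\end{itemize}
Then $\mb P(Z=0\mbox{ and }C_1=0)\to0$.
\end{theo}

\begin{lemma}\label{second}
Suppose $\eps$ is sufficiently small, $r\le2L/\eps$, and there is $\eta>0$ such that $rQ(\rho)\le(1-\eta)I(\rho)$ for every coupling $\rho$. Then whp $F_k(n,d)\to G$.
\end{lemma}

\nib{Proof.} We work in the tuple model, and in this proof implied constants may depend on everything but $n$, except in bounds of the form $O(\eps)$. We may assume that $T$ divides $n$. Indeed, we can add fewer than $T$ vertices and then condition on the event that no tuple uses them, which has probability bounded away from zero. We only need $m/n\to r$.

Let $\Sigma$ be the set of maps $\sigma:[n]\to[T]$ taking each value $n/T$ times. Define
$$Z=\sum_{\sigma\in\Sigma}\prod_e\psi(\sigma(e)),$$
where the product is over the $m$ tuples. If $Z>0$ then there is a homomorphism to $G$. We have $\mb EZ=|\Sigma|$, and we will verify the hypotheses of Theorem \ref{janson}. Condition (i) was noted in Section 2.1.

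Let $M(x,y)=\mb E[\phi(A)\mid x_1=x,x_2=y]$, regarded as a symmetric operator with respect to the uniform measure on $[T]$. It annihilates constants. Let $f_1,\dots,f_{T-1}$ be an orthonormal eigenbasis for the functions of mean zero, with eigenvalues $\kappa_1,\dots,\kappa_{T-1}$, and set $\xi_\ell=\sum_i\kappa_i^\ell$.

Every row of $|M|$ has average $O(\eps)$, so $\kappa_i=O(\eps)$. As $|M|\le1$, we also have $\sum_i\kappa_i^2=\mb EM^2=O(\eps)$, so $|\xi_\ell|<1$ for $\ell\ge2$. As $\psi$ vanishes on $R$, we have $M(x,x)=-1$ and $\xi_1=-1$. Finally, $rk(k-1)|\kappa_i\kappa_j|<1$ by the bound on $r$, so
\begin{equation}\label{series}
\exp\Big(\sum_\ell\lambda_\ell\xi_\ell^2\Big)=\prod_{i,j}\big(1-rk(k-1)\kappa_i\kappa_j\big)^{-1/2}<\infty.
\end{equation}

The measure with density $Z/\mb EZ$ is obtained by choosing $\sigma\in\Sigma$ uniformly, and then choosing the tuples independently, each equal to $e$ with probability $n^{-k}\psi(\sigma(e))$. This multiplies the probability of a given $\ell$-cycle by a factor tending to
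$$\mb E\prod_{i=1}^\ell\big(1+M(y_i,y_{i+1})\big)=1+\xi_\ell,$$
where the $y_i$ are independent and uniform, and $y_{\ell+1}=y_1$. For a fixed number of disjoint cycles these factors multiply. Since $\psi$ is bounded, collections of distinct cycles that are not disjoint contribute $O(1/n)$ to any joint factorial moment, just as in the tuple model. This gives (ii).

For (iii), choose independent uniform $\sigma,\sigma'\in\Sigma$, and consider the coupling
$$\rho(x,x')=\frac{T^2}{n}\,\big|\{v:\sigma(v)=x,\ \sigma'(v)=x'\}\big|.$$
Then $\mb EZ^2/(\mb EZ)^2=\mb E(1+Q(\rho))^m$. Let $\rho_{ij}$ be the coefficient of $f_i\otimes f_j$ in $\rho-1$. By the central limit theorem for the multivariate hypergeometric distribution, the variables $\sqrt n\rho_{ij}$ converge jointly to independent standard normal variables $\zeta_{ij}$. Expanding the product of the $k$ densities gives
$$Q(\rho)=\binom k2\sum_{i,j}\kappa_i\kappa_j\rho_{ij}^2+O(\|\rho-1\|_2^3).$$
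So $(1+Q(\rho))^m$ converges in distribution to $\exp\big(r\binom k2\sum_{i,j}\kappa_i\kappa_j\zeta_{ij}^2\big)$, whose expectation is (\ref{series}).

It remains to check uniform integrability. By hypothesis, for large $n$ we have
$$(1+Q(\rho))^m\le\exp\big((1-\eta/2)nI(\rho)\big).$$
So it suffices to show that $\mb E\exp(\theta nI(\rho))$ is bounded for each fixed $0<\theta<1$. By Stirling's formula, a given value of $\rho$ has probability at most $n^{O(1)}e^{-nI(\rho)}$. If all its entries are at least $1/2$ then its probability is $O(n^{-(T-1)^2/2}e^{-nI(\rho)})$. Also $I(\rho)=\Omega(\|\rho-1\|_2^2)$. Thus the values with an entry below $1/2$ make an exponentially small contribution. The other values lie in a translate of a lattice of dimension $(T-1)^2$ and spacing of order $1/n$, so they contribute a Gaussian sum that is $O(1)$. This proves (iii). \qed

\medskip

\nib{Proof of Theorem \ref{main}.} The upper bound on $1-\pi_s(F)$ was proved in Section 2. For the lower bound, let $\eta>0$ be small and set
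$$\eps=(1-5\eta)\frac{k\log d}{(k-s)d}.$$
For large $d$ we have $r\le(1-4\eta)L/((k-s)\eps)$. So by Lemma \ref{overlap}(c), every test graph satisfies $rQ(\rho)\le(1-2\eta)I(\rho)$ for all couplings $\rho$. The number of test graphs does not depend on $n$, so by Lemma \ref{second} whp $F$ has a homomorphism to all of them. Lemma \ref{reduce} now gives $1-\pi_s(F)\ge(1-\eta)\eps$. As $\eta$ is arbitrary, we are done. \qed

\section{The exceptional case $s=2$}

In this section $s=2$, $k\ge4$ and $\tau=1/(k-2)$. The idea is that if Lemma \ref{overlap}(c) is nearly tight, then membership of $B$ is essentially unchanged by moving each coordinate within a certain neighbourhood. A union of about $t$ such neighbourhoods is then much denser than $G$, as in the cautionary example.

\begin{lemma}\label{dodge}
There is $\beta_0>0$, depending only on $k$, such that the following holds for $0<\beta\le\beta_0$ and sufficiently small $\eps$. Suppose $r\le(1+\beta)\tau L/\eps$ and that a test graph has a coupling with $rQ(\rho)>(1-\beta)I(\rho)$. Then there is a probability measure $\mu$ on $[T]$ with $\mu^k(B\cup R)\le0.6\eps$.
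\end{lemma}

\nib{Proof.} Write $\gamma=\sqrt\beta$ and $a=\eps I(\rho)/(\tau L)$. Note that $a>0$, as $Q(1)=0$. Define $\mc E$ using $\eta=\beta$. By Lemma \ref{overlap}(b),
$$P_1:=\mb P_\rho(\{A,A'\in B\}\cap\mc E)\ge(1-3\beta)a.$$
Write $P_1=P_0+P_2$, where $P_0$ is the contribution from the event that $Y_i\le(\tau+\gamma)L$ for every $i$. On $\mc E$, any $k-2$ or more of the $Y_i$ have average at least $(1-\beta)\tau L$. So $\sum_iY_i\ge k(1-\beta)\tau L$ on $\mc E$, and this lower bound increases by $\gamma L$ if some $Y_i$ exceeds $(\tau+\gamma)L$. By Lemma \ref{overlap}(a),
$$k(1-\beta)\tau P_1+\gamma P_2\le(1+\beta)k\tau a.$$
Hence $P_2=O(\gamma)a$ and $P_0\ge(1-O(\gamma))a$.

Call a pair \emph{good} if $(\tau-k\gamma)L\le\log\rho\le(\tau+\gamma)L$ there, and let $v$ be the probability under $\mb P_\rho$ that a given pair is good. On the event counted by $P_0$, every $Y_i$ is at least $(1-\beta)L-(k-3)(\tau+\gamma)L$, so all $k$ pairs are good. Conditioning on two of them and using (\ref{degree}) gives $P_0\le\eps v^2$. On the other hand $\mb E_\rho Y_1\ge v(\tau-k\gamma)L$, so Lemma \ref{overlap}(a) gives $a\ge(1-O(\gamma))\eps v$. Therefore
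\begin{equation}\label{near}
v\ge1-O(\gamma)\qquad\mbox{and}\qquad P_0\ge(1-O(\gamma))\eps.
\end{equation}

For $c\in[T]$ define a measure $\nu_c$ on $[T]$ by $\nu_c(x)=\rho(c,x)/T$ if $(c,x)$ is good, and $\nu_c(x)=0$ otherwise. It has total mass at most $1$, and it is at most $D=\eps^{-(\tau+\gamma)}$ times the uniform measure. The average of $\nu_c$ over $c$ is at most the uniform measure, and has total mass $v$. For $\mathbf c\in[T]^k$ let
$$b(\mathbf c)=(\nu_{c_1}\times\cdots\times\nu_{c_k})(B).$$
For uniformly random $\mathbf c$ we have $\mb Eb\le\eps$ and $\mb E[1_Bb]\ge P_0$. So by (\ref{near}),
\begin{equation}\label{fine}
\mb E[(1-1_B)b]=O(\gamma)\eps.
\end{equation}

Now choose independent uniform colours $c_1,\dots,c_N$, where $N=\lfloor((k-1)!/\eps)^{1/(k-1)}\rfloor$. Consider the following four random variables.
\begin{itemize}
\item The number of $k$-sets of indices whose colours form a tuple of $B$. Its expectation is at most $\eps\binom Nk\le N/k$.
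\item The sum over $i$ of the mass missing from $\nu_{c_i}$. Its expectation is $O(\gamma)N$, by (\ref{near}).
\item The sum of $b(c_{i_1},\dots,c_{i_k})$ over tuples of distinct indices whose colours do not form a tuple of $B$. Its expectation is $O(\gamma)N$, by (\ref{fine}).
\item The sum of $b(c_{i_1},\dots,c_{i_k})$ over tuples with $j$ distinct indices, where $2\le j\le k-1$. We claim that its expectation is $o(N)$.
\end{itemize}
To prove the claim, take two positions with the same index, and one position for each of the other $j-1$ indices. At the remaining $k-j-1$ positions, bound $\nu_{c_i}$ by $D$ times the uniform measure. Then average over the colours of the other $j-1$ indices, and apply (\ref{degree}) with the first two positions fixed. This shows that each term has expectation at most $\eps D^{k-j-1}$. So the terms with a given $j$ contribute $O(Nt^{j-k}D^{k-j-1})$. This is $o(N)$ for small $\gamma$, since $j\ge2$ gives $\frac{k-j-1}{k-2}<\frac{k-j}{k-1}$.

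By Markov's inequality, we can choose the colours so that the first variable is at most $N/(k-1)$ and the other three are $O(\gamma)N$. Delete one index from each $k$-set counted by the first variable. This leaves a set $S$ with $|S|\ge\frac{k-2}{k-1}N$.

The measure $\nu=\sum_{i\in S}\nu_{c_i}$ has mass at least $|S|-O(\gamma)N$. Each constant tuple of indices contributes at most $1$ to $\nu^k(B)$, so $\nu^k(B)\le|S|+O(\gamma)N$. Normalising $\nu$ gives a probability measure $\mu$ with
$$\mu^k(B)\le(1+O(\gamma))|S|^{1-k}\le(1+O(\gamma))\Big(\frac{k-1}{k-2}\Big)^{k-1}\frac{\eps}{(k-1)!}\le\Big(\frac9{16}+O(\gamma)\Big)\eps,$$
where the last step uses $k\ge4$. Finally, $\mu^k(R)=O(D/T)=o(\eps)$. \qed

\medskip

\nib{Proof of Theorem \ref{two}(i).} The upper bound on $1-\pi_2(F)$ was proved in Section 2. Fix $\beta\le\min(\beta_0,1/100)$, and set $\eps=(1+\beta/2)\tau k(\log d)/d$. For large $d$ we have $r\le(1+\beta)\tau L/\eps$.

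Consider a test graph $G$. If $rQ(\rho)\le(1-\beta)I(\rho)$ for all couplings, then whp $F\to G$ by Lemma \ref{second}. Otherwise take $\mu$ from Lemma \ref{dodge}. The blowups of $G$ with class sizes proportional to $\mu$ have limiting density at least $1-0.6\eps$. Since $\tau(k-1)\le3/2$, we have
$$0.6\eps\le0.91\,\frac{k\log d}{(k-1)d}.$$
By the case $s=1$ of Theorem \ref{main}, whp this is less than $1-\pi_1(F)$. So a large blowup of $G$ contains $F$, and again $F\to G$.

Lemma \ref{reduce} now gives $1-\pi_2(F)\ge(1-\beta/4)\eps\ge(1+\beta/5)\tau k(\log d)/d$, which is a bound of the required form. \qed

\section{Simple $3$-graphs}

We need two theorems about simple $3$-graphs of maximum degree at most $D$, where $D\ge2$. Duke, Lefmann and R\"odl \cite{DLR} proved that such a $3$-graph on $N$ vertices has an independent set of size $\Omega(N\sqrt{(\log D)/D})$. Frieze and Mubayi \cite{FM} proved that its vertices can be coloured with $O(\sqrt{D/\log D})$ colours so that no edge is monochromatic.

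We also use the weak regularity lemma (see \cite{Ch,KNRS}). Call three disjoint vertex sets $U_1,U_2,U_3$ of a $3$-graph \emph{$\xi$-regular} with density $p$ if, for all $W_i\sub U_i$, the number of edges across $W_1,W_2,W_3$ is $p|W_1||W_2||W_3|\pm\xi|U_1||U_2||U_3|$. The lemma states that all but $\xi n$ vertices of a large $n$-vertex $3$-graph can be partitioned into $K$ clusters of equal size, with $K$ at least $1/\xi$ and bounded in terms of $\xi$, so that all but $\xi K^3$ triples of clusters are $\xi$-regular.

For vertex sets $U$ and $U'$, let $q(U,U')$ be the probability that two random vertices of $U$ and a random vertex of $U'$ do not form an edge.

\begin{lemma}\label{clusters}
There is $c_0>0$ such that the following holds for sufficiently small $\eps$ and any $\xi>0$. Every sufficiently large $3$-graph $H$ on $n$ vertices with $\delta_2(H)\ge(1-\eps)n$ has disjoint vertex sets $U_1,\dots,U_N$ of equal size $\Omega_{\eps,\xi}(n)$, where $N=\lceil c_0\sqrt{L/\eps}\rceil$, such that
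\begin{itemize}
\item[(a)] any three of the sets are $\xi$-regular with density at least $1/2$, and
\item[(b)] $\sum_{j\ne i}\big(q(U_i,U_j)+q(U_j,U_i)\big)=O(\eps^{2/5})$ for every $i$.
\end{itemize}
\end{lemma}

\nib{Proof.} We may assume that $\xi$ is very small in terms of $\eps$. Apply the regularity lemma, and call three distinct clusters \emph{sparse} if their density is less than $1/2$. By the codegree condition, every pair of clusters lies in at most $4\eps K$ sparse triples. Similarly, for each cluster $U$ the average of $q(U,U')$ over all clusters $U'$ is at most $2\eps$.

Choose $N'=\lceil\eps^{-3/5}\rceil$ clusters independently at random. With probability at least $0.9$ they are distinct and all their triples are $\xi$-regular. The expected number of sparse triples is $O(\eps N'^3)$. The expected number of pairs of sparse triples with two common clusters is $O(\eps^2N'^4)=o(N')$. The expected sum of $q(U,U')$ over ordered pairs from the sample is $O(\eps N'^2)$.

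Fix a good sample in which each of these quantities is at most $10$ times its bound. By deleting at most half of its clusters we can arrange that (b) holds, and that the sparse triples form a simple $3$-graph of maximum degree $O(\eps N'^2)=O(\eps^{-1/5})$. By \cite{DLR}, this has an independent set of size $\Omega(\sqrt{L/\eps})$. \qed

\medskip

\nib{Proof of Theorem \ref{three}.} Let $H$ and $U_1,\dots,U_N$ be as in Lemma \ref{clusters}, where $\eps$ is specified below and $\xi$ is very small in terms of $F$. Form $H^+$ from the restriction of $H$ to $\bigcup_iU_i$ by adding every triple that meets three of the sets.

Given $f:V(F)\to[N]$, send each vertex $v$ of $F$ to an independent random vertex of $U_{f(v)}$. Let $P_f(H)$ and $P_f(H^+)$ be the probabilities of obtaining a homomorphism to $H$ and to $H^+$. We claim that
\begin{equation}\label{count}
P_f(H)\ge2^{-e(F)}P_f(H^+)-e(F)\xi.
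\end{equation}
Indeed, consider an edge $e$ of $F$ on which $f$ is injective, and fix the images of all vertices outside $e$. As $F$ is simple, the indicators of the other edges form a product of functions of single vertices of $e$. So by (a), replacing the indicator of $e$ by the corresponding density changes the expectation by at most $\xi$. Doing this for each such edge in turn proves (\ref{count}).

Thus it suffices to find $f$ for which $P_f(H^+)$ is bounded below in terms of $F$ alone. Then $P_f(H)$ is bounded away from zero as $n\to\infty$, so some homomorphism is injective, and $\pi_2(F)\le1-\eps$.

\medskip

(i) We may assume that $g$ is small, as $\pi_2(F)\le1-g$ and we can decrease $c$. Take $\eps=cg\log(1/g)$. Then $N^2\ge4/g$ if $c$ is sufficiently small. By (b), three random vertices of $H^+$ fail to form an edge with probability at most
$$N^{-2}+O(\eps^{2/5}N^{-2})\le2N^{-2}\le g/2.$$
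By supersaturation \cite{ES}, the probability that a random map is a homomorphism from $F$ to $H^+$ is bounded below in terms of $F$. This probability is the average of $P_f(H^+)$ over $f$, so we are done.

\medskip

(ii) Embedding the vertices greedily gives $\pi_2(F)\le1-1/\Delta$, so we may assume that $\Delta$ is large. Take $\eps=c(\log\Delta)^2/\Delta$. Then $N=\Omega(\sqrt{\Delta/(c\log\Delta)})$.

First colour $V(F)$ at random with $\lceil\Delta^{0.45}\rceil$ colours. Consider a vertex $v$ and a pair of colours, possibly equal. The edges through $v$ are disjoint apart from $v$, so Chernoff's inequality applies to the number of them whose other two vertices have these colours. By the local lemma, there is a colouring in which all these numbers are $O(\Delta^{0.1})$.

Each colour class now spans a simple $3$-graph of maximum degree $O(\Delta^{0.1})$. By \cite{FM} we can split it into $O(\Delta^{0.05}/\sqrt{\log\Delta})$ independent sets. If $c$ is small then this uses at most $N$ sets in total, and so defines a map $f:V(F)\to[N]$. No edge is monochromatic under $f$, and every vertex lies in $O(\Delta^{0.1})$ edges with any given multiset of colours.

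Let $p_e$ be the probability that an edge $e$ of $F$ is not sent to an edge of $H^+$. If $f$ is injective on $e$ then $p_e=0$. Otherwise $p_e=q(U_i,U_j)$, where $e$ has colours $i,i,j$. So by (b), every vertex $v$ satisfies
$$\sum_{e\ni v}p_e=O(\Delta^{0.1}\eps^{2/5})\le1/12.$$
The asymmetric local lemma now gives $P_f(H^+)\ge\prod_e(1-2p_e)\ge2^{-e(F)}$, as required.

\medskip

Lemma \ref{pattern3} shows that (ii) is best possible. It also shows that (i) is best possible, since by Theorem \ref{main} whp $F_3(n,d)$ has $g=(3/2+o(1))(\log d)/d$. \qed

\medskip

\nib{Proof of Theorem \ref{two}(ii).} The upper bound on $1-\pi_2(F)$ is given by Lemma \ref{pattern3}. The lower bound follows from Theorem \ref{three}(i) and the case $s=1$ of Theorem \ref{main}. \qed

\section{Future directions}

The first problem is to find the constants for $s=2$. When $k\ge4$, the pattern in Lemma \ref{pattern} treats all colours alike, and we see no reason to think that this is optimal. When $k=3$, our two bounds use the independence number of a random $3$-graph and the guarantee given by \cite{DLR}. So the constant appears to depend on the least possible independence number of a Steiner triple system, which is known only up to a constant factor.

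It would also be interesting to let $d$ grow with $n$. We have used the fact that the number of test graphs does not depend on $n$. For denser $F$, the host hypergraph has more freedom to adapt to $F$, and a different argument seems to be needed for the codegree density. A natural test case is whether a random Steiner triple system on $N$ points has codegree density $1-\Theta((\log N)^2/N)$. Theorem \ref{three} gives one half of this statement.

Finally, Theorem \ref{three}(i) is a relation between two members of the hierarchy that goes beyond monotonicity and holds for all simple $3$-graphs. Theorems \ref{main} and \ref{two} show that no such logarithmic separation holds for $k\ge4$. We do not know whether the constant factor separations found here for random hypergraphs have analogues for all simple $k$-graphs.

\end{document}
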